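\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}^{\times}}
\newcommand{\hh}{\mathbf{h}}

\begin{document}
\title{A short proof of the holomorphic symplectic classification of hyper-K\"ahler manifolds of type $A_{\infty}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hattori proved that a hyper-K\"ahler manifold of type $A_{\infty}$, viewed as a holomorphic symplectic surface with a $\Cx$-action, is determined by its ordered orbit space and its complex moment map. We give a short proof of this theorem in full generality. A normal form lifts an isomorphism of orbit spaces near each orbit. The local lifts differ by the transition functions of a holomorphic line bundle on $\C$, and they can be glued because this bundle is trivial. As in Hattori's work, one obtains a complex surface with complete Ricci-flat K\"ahler metrics of every volume growth exponent strictly between $3$ and $4$.
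\end{abstract}

\section{Introduction}

Anderson, Kronheimer and LeBrun \cite{AKL} applied the Gibbons--Hawking ansatz to an infinite set of centres in $\R^3$, and obtained complete Ricci-flat K\"ahler surfaces with infinitely generated homology. Goto \cite{G} realized these spaces as hyper-K\"ahler quotients of Hilbert manifolds. They are known as hyper-K\"ahler manifolds of type $A_{\infty}$.

We fix the first complex structure $I_1$ of the hyper-K\"ahler triple. The other two K\"ahler forms then combine into a holomorphic symplectic form $\omega_{\C}$. The metric depends on the exact positions of the centres, while $\omega_{\C}$ retains much less information. Hattori used this, together with his volume estimates \cite{H1}, to prove the following.

\begin{thm}[{\cite[Theorem 1.2]{H2}}]\label{growth}
There is a complex surface which, for every $\alpha\in(3,4)$, carries a complete Ricci-flat K\"ahler metric $g^{(\alpha)}$ whose balls about any point $x$ have volumes $V_{g^{(\alpha)}}(x,r)$ satisfying
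\[
0<\liminf_{r\to\infty}\frac{V_{g^{(\alpha)}}(x,r)}{r^{\alpha}}\le\limsup_{r\to\infty}\frac{V_{g^{(\alpha)}}(x,r)}{r^{\alpha}}<\infty .
\]
\end{thm}

Behind this lies a classification. A manifold $X$ of type $A_{\infty}$ has a $\Cx$-action preserving $\omega_{\C}$, with a moment map $\mu_{\C}:X\to\C$. The orbit space $X/\Cx$ has the quotient topology, a continuous function $[\mu_{\C}]$ induced by $\mu_{\C}$, and a partial order which we recall in Section \ref{orbits}. The main theorem of \cite{H2} reads as follows.

\begin{thm}[{\cite[Theorem 1.3]{H2}}]\label{main}
For hyper-K\"ahler manifolds $X_0$ and $X_1$ of type $A_{\infty}$, the following are equivalent.
\begin{itemize}
\item[\rm(i)] Some $\Cx$-equivariant biholomorphism $f:X_0\to X_1$ satisfies $f^*\omega_{1,\C}=\omega_{0,\C}$.
\item[\rm(ii)] Some order-preserving homeomorphism $\hh:X_0/\Cx\to X_1/\Cx$ makes $[\mu_{1,\C}]\circ\hh-[\mu_{0,\C}]$ constant.
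\end{itemize}
Every $\hh$ as in {\rm(ii)} is induced by an $f$ as in {\rm(i)}.
\end{thm}

The purpose of this paper is to give a simpler proof of Theorem \ref{main}. The difficulty is that $X/\Cx$ is not Hausdorff, and that $\mu_{\C}$ can have a dense set of singular values and fibres with infinitely many components.

Hattori's proof extends LeBrun's treatment of the Taub--NUT metric \cite{L}. It first analyses the continuous sections of $[\mu_{\C}]$ through the free orbits and attaches a divisor to each pair of them. For each section it builds a coordinate from an infinite product on Goto's Hilbert manifold and a Weierstrass function, and continues this coordinate across the singular fibres. It then compares transition functions, and fills in the fixed points by Hartogs' theorem. More recently He and Xu \cite{HX}, also following LeBrun, described $X$ as a hypersurface in $\C^3$ or the minimal resolution of one, when the centres project to $\C$ with finite multiplicities and without accumulation. For complex structures in higher dimensions, see \cite{D}.

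Our proof does not construct global coordinates on either manifold. Near every orbit, fixed points included, $X$ is an invariant open subset of $\C^2$ with the action $(u,v)g=(ug,vg^{-1})$ and with $\mu_{\C}=z_0+uv$. In such charts $\hh$ is the identity, so it lifts locally. Two local lifts differ by a function of $\mu_{\C}$. Since the fibres of $\mu_{\C}$ are connected, these functions form a holomorphic cocycle on $\C$ itself, however the singular fibres are distributed. The vanishing of $H^1(\C,\mathcal{O}^{\times})$, which takes the place of the Weierstrass theorem in \cite{H2}, finishes the proof. The analysis of sections, the infinite products and the two extension steps are not needed, and no result proved in \cite{H2} is used.

Two ingredients are borrowed. The normal form at a fixed point is an instance of Cartan--Bochner linearization, and its germ appears for these manifolds in \cite{HX}. The scheme of local uniqueness followed by the vanishing of an $H^1$ is familiar from Lerman and Tolman's proof of Delzant's theorem \cite{LT}. Losev \cite{Lo} used it for holomorphic Hamiltonian torus actions on Stein manifolds; our surfaces contain compact curves in general, so they are not covered by his result. The step that adapts the scheme to our situation is Lemma \ref{cocycle}.

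Section \ref{review} recalls the manifolds and lists the properties that we use. Section \ref{structure} describes the orbits and their neighbourhoods. Theorem \ref{main} is proved in Section \ref{bihol}, and Theorem \ref{growth} in Section \ref{appl}.

\section{Hyper-K\"ahler manifolds of type $A_{\infty}$}\label{review}

\subsection{The quotient construction}

Let $\lambda=(\lambda_n)_{n\in\mathbf{I}}$ be a countably infinite family of distinct points of ${\rm Im}\,\mathbb{H}$ with $\sum_n(1+|\lambda_n|)^{-1}<\infty$. Choose $\Lambda_n\in\mathbb{H}$ with $\Lambda_ni\bar\Lambda_n=\lambda_n$. The associated manifold of type $A_{\infty}$ is
\[
X=X(\lambda)=\{x\in\Lambda+\ell^2(\mathbf{I},\mathbb{H});\ x_ni\bar x_n-\lambda_n\text{ does not depend on }n\}/G_{\lambda}.
\]
Here $G_{\lambda}$ consists of the $g\in(S^1)^{\mathbf{I}}$ with $\sum_n(1+|\lambda_n|)|1-g_n|^2<\infty$ and $\prod_ng_n=1$, acting by right multiplication. By \cite{G}, $X$ is a connected complete hyper-K\"ahler $4$-manifold, isomorphic to one of those in \cite{AKL}. If $x_n=z_n+w_nj$, then $\omega_{\C}$ is induced by $\sum_ndz_n\wedge dw_n$.

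\subsection{Group actions and moment maps}

Right multiplication on any one coordinate $x_n$ defines an $S^1$-action on $X$. Identify ${\rm Im}\,\mathbb{H}$ with $\R\times\C$ as in \cite{H2}. The hyper-K\"ahler moment map $\mu=x_ni\bar x_n-\lambda_n$ of this action has components
\[
\mu_{\R}=|z_n|^2-|w_n|^2-\lambda_{n,\R},\qquad \mu_{\C}=2z_nw_n-\lambda_{n,\C}.
\]
The set of centres $Z=\{-\lambda_n;\ n\in\mathbf{I}\}\subset\R\times\C$ is closed and discrete, by the summability condition. We use only the following standard properties of the construction \cite{AKL,G}.
\begin{itemize}
\item[(P1)] The map $\mu:X\to\R\times\C$ is surjective and its fibres are the $S^1$-orbits. The circle acts trivially on $\mu^{-1}(Z)$ and freely elsewhere.
\item[(P2)] The action extends to a holomorphic $\Cx$-action preserving $\omega_{\C}$. Its generating holomorphic vector field $\xi$ satisfies $d\mu_{\C}=2\iota_{\xi}\omega_{\C}$.
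\item[(P3)] The flow $x\mapsto xe^s$, $s\in\R$, is generated by a positive constant multiple of the gradient of $\mu_{\R}$.
\end{itemize}
Property (P1) is the Gibbons--Hawking description of $X$. The action in (P2) is the one in the statement of Theorem \ref{main}, and the remaining assertions are the moment map equations. In particular $\mu_{\C}$ is holomorphic and invariant, and both $\xi$ and $d\mu_{\C}$ vanish exactly on $\mu^{-1}(Z)$.

From now on, \emph{orbit}, \emph{invariant} and \emph{equivariant} refer to $\Cx$ unless the circle is named.

\section{The structure of $X/\Cx$}\label{structure}

\subsection{Orbits and their order}\label{orbits}

Let $p:X\to X/\Cx$ be the quotient map, which is open, and put $L_z=\R\times\{z\}$ for $z\in\C$. The following description is also found in \cite{L,H2}.

\begin{lem}\label{orbit}
The orbits in $\mu_{\C}^{-1}(z)$ are the fixed points $\mu^{-1}(\zeta)$ for $\zeta\in L_z\cap Z$, and the sets $\mu^{-1}(J)$ for the components $J$ of $L_z\setminus Z$. The latter orbits are free.
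\end{lem}

\begin{proof}
Let $y\in\mu_{\C}^{-1}(z)$ be a non-fixed point. By (P1) and (P3), $\mu_{\R}(yg)$ is a strictly increasing continuous function of $|g|$. So $yg=y$ forces $|g|=1$, and then $g=1$ by (P1). Moreover $\mu$ maps the orbit of $y$ onto an open interval in $L_z\setminus Z$. By (P1), the orbit is the full preimage of this interval, and the intervals so obtained partition $L_z\setminus Z$. A partition into open intervals is the partition into components.
\end{proof}

For orbits $q,q'$ we write $q\prec q'$ if $\mu(q)$ and $\mu(q')$ lie in the same line $L_z$ and $\mu(q)$ lies below $\mu(q')$. This is the order in Theorem \ref{main}. Since $Z$ is closed and discrete, only finitely many orbits lie between two orbits of the same fibre. If none does, we call the two orbits \emph{consecutive}; one of them is then a fixed point.

\subsection{Holomorphic coordinates near an orbit}

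Let $\Cx$ act on $\C^2$ by $(u,v)g=(ug,vg^{-1})$, and put
\[
N_{\varepsilon}=\{(u,v);\ |uv|<\varepsilon\},\qquad N'_{\varepsilon}=\{(u,v)\in N_{\varepsilon};\ u\ne0\}.
\]
Each level set of $uv$ in $N_{\varepsilon}$ or $N'_{\varepsilon}$ is a single orbit, with one exception. The zero level in $N_{\varepsilon}$ consists of $O_-=\{0\}\times\Cx$, the origin, and $O_+=\Cx\times\{0\}$.

\begin{definition}
Let $x\in X$ and $z_0=\mu_{\C}(x)$. A \emph{standard chart} at $x$ of radius $\varepsilon$ is an equivariant holomorphic open embedding
\[
\begin{array}{lll}
\Psi:N_{\varepsilon}\to X, & \Psi(0,0)=x, & \text{if $x$ is fixed},\\
\Psi:N'_{\varepsilon}\to X, & \Psi(1,0)=x, & \text{if $x$ is not fixed},
\end{array}
\]
such that $\mu_{\C}\circ\Psi=z_0+uv$.
\end{definition}

An invariant open neighbourhood of $(0,0)$ contains some $N_{\delta}$, and one of $(1,0)$ contains some $N'_{\delta}$. So by decreasing the radius we can fit the image of a standard chart at $x$ into any invariant open neighbourhood of $x$.

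\begin{prop}\label{chart}
Every point $x\in X$ has a standard chart. If $x$ is fixed, then in any standard chart at $x$ the orbits $\Psi(O_-)\prec\{x\}\prec\Psi(O_+)$ are consecutive.
\end{prop}

\begin{proof}
If $x$ is not fixed, then $d\mu_{\C}\ne0$ at $x$, so $\mu_{\C}$ has a local holomorphic section $\sigma$ with $\sigma(z_0)=x$, taking values in non-fixed points. Put $\Psi(u,v)=\sigma(z_0+uv)u$. This map is equivariant and satisfies $\mu_{\C}\circ\Psi=z_0+uv$. It is injective because the orbits it meets are free, and hence it is an open embedding.

Let $x$ be fixed. Averaging over $S^1$ a holomorphic chart with values in $T_xX$ and differential the identity gives coordinates $(u,v)$ centred at $x$ in which $S^1$ acts linearly and diagonally. The weights are opposite because $\omega_{\C}$ is preserved, and they are $\pm1$ because the action is free on a punctured neighbourhood of $x$. So we may assume $\xi=u\partial_u-v\partial_v$. The Taylor series of the invariant function $\mu_{\C}$ contains only powers of $uv$, say $\mu_{\C}=z_0+uv\,\varphi(uv)$. If $\omega_{\C}=\rho\,du\wedge dv$, then (P2) reads $d\mu_{\C}=2\rho\,d(uv)$, so $\varphi(0)=2\rho(x)\ne0$. Replacing $u$ by $u\varphi(uv)$ we get $\mu_{\C}=z_0+uv$. Let $\psi:B\to X$ be the inverse of these coordinates on a small bidisc $B=\{|u|,|v|<\sqrt{\varepsilon}\}$.

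For $y\in N_{\varepsilon}$ the set $\{g\in\Cx;\ yg\in B\}$ is a nonempty connected annulus. On it the holomorphic map $g\mapsto\psi(yg)g^{-1}$ is constant along circles, and therefore constant. Call its value $\Psi(y)$. As the same $g$ serves for all nearby $y$, this defines an equivariant local biholomorphism $\Psi:N_{\varepsilon}\to X$ with $\mu_{\C}\circ\Psi=z_0+uv$.

Being locally injective, $\Psi$ sends nonzero points to non-fixed points. So it is injective on each orbit, by Lemma \ref{orbit}. For $y\in O_+$ we have $\Psi(y)g\to x$ as $g\to0$, so $\mu(x)$ is the lower endpoint of the interval $\mu(\Psi(O_+))$. Letting $g\to\infty$ shows in the same way that $\mu(x)$ is the upper endpoint of $\mu(\Psi(O_-))$. This argument applies to any standard chart and proves the last assertion. It also shows that our $\Psi$ separates the three orbits in $\{uv=0\}$. All other pairs of orbits are separated by $\mu_{\C}$, so $\Psi$ is injective.
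\end{proof}

\begin{cor}\label{connected}
Every fibre of $\mu_{\C}$ is connected, and no fixed point is isolated in its fibre.
\end{cor}

\begin{proof}
Orbits are connected, and any two orbits of a fibre are joined by a finite chain of consecutive ones. By Proposition \ref{chart}, a fixed point lies in the closure of both of its neighbours.
\end{proof}

\section{Biholomorphisms}\label{bihol}

\subsection{Local lifts}

Let $\hh$ be as in Theorem \ref{main}(ii). Adding a constant to $\mu_{1,\C}$ and translating $Z_1$ accordingly does not affect (P1)--(P3), so we may assume
\[
[\mu_{1,\C}]\circ\hh=[\mu_{0,\C}].
\]
A \emph{lift} on an invariant open set $U\subset X_0$ is an equivariant holomorphic open embedding $f:U\to X_1$ with $p_1\circ f=\hh\circ p_0$.

\begin{lem}\label{local}
Every point $x_0\in X_0$ has an invariant open neighbourhood on which there is a lift.
\end{lem}

\begin{proof}
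Put $z_0=\mu_{0,\C}(x_0)$ and choose $x_1$ in the orbit $\hh(p_0(x_0))$. Take standard charts $\Psi_i$ at $x_i$, with images $U_i$. Since $\hh$ is continuous, we can make the radius of $\Psi_0$ smaller than that of $\Psi_1$, and so small that
\begin{equation}\label{incl}
\hh(p_0(U_0))\subset p_1(U_1).
\end{equation}
If $x_0$ is fixed, then $U_0$ contains three orbits over $z_0$. By (\ref{incl}) so does $U_1$, and hence $x_1$ is fixed. The same argument for $\hh^{-1}$ gives the converse. The two charts are therefore of the same kind, and $f=\Psi_1\circ\Psi_0^{-1}$ is defined on $U_0$.

Both $f$ and $\hh$ send the orbits in $U_0$ to orbits in $U_1$. Both preserve the value of the complex moment map, and both preserve the order ($f$ does so by Proposition \ref{chart}). An orbit in $U_1$ is determined by the value of $\mu_{1,\C}$, except for the three orbits over $z_0$ when $x_1$ is fixed, and these are determined by their order. So $f$ induces $\hh$.
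\end{proof}

\subsection{Gluing the lifts}

Cover $X_0$ by invariant open sets $U_a$ with lifts $f_a$. The sets $D_a=\mu_{0,\C}(U_a)$ form an open cover of $\C$, since $\mu_{0,\C}$ is open and surjective. Put
\[
E=\{z\in\C;\ L_z\cap Z_0=\emptyset\}.
\]
The complement of $E$ is countable. So $E$ is dense in $\C$, and $\mu_{0,\C}^{-1}(E)$ is dense in $X_0$.

Let $z\in E\cap D_a\cap D_b$. The fibre $\mu_{0,\C}^{-1}(z)$ is a single free orbit, so it lies in $U_a\cap U_b$, and $f_a$ and $f_b$ map it equivariantly onto the same free orbit. Hence there is a unique $g_{ab}(z)\in\Cx$ with
\begin{equation}\label{ratio}
f_b=f_a\cdot g_{ab}(z)\quad\text{on }\mu_{0,\C}^{-1}(z).
\end{equation}
By uniqueness, $g_{ab}g_{bc}=g_{ac}$ on $E\cap D_a\cap D_b\cap D_c$.

\begin{lem}\label{cocycle}
Each $g_{ab}$ extends to a holomorphic function $D_a\cap D_b\to\Cx$.
\end{lem}

\begin{proof}
As $E$ is dense, local extensions agree where they overlap. So it suffices to extend $g_{ab}$ near a given $z_0\in D_a\cap D_b$. Put $F=\mu_{0,\C}^{-1}(z_0)$.

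Suppose first that $U_a\cap U_b$ meets $F$. By Corollary \ref{connected} it contains a non-fixed point of $F$. Take a standard chart $\Psi:N'_{\varepsilon}\to U_a\cap U_b$ at this point. The lifts $f_a$ and $f_b$ have the same image on $\Psi(N'_{\varepsilon})$, so $\Psi^{-1}\circ f_a^{-1}\circ f_b\circ\Psi$ is a holomorphic self-map of $N'_{\varepsilon}$. Its first component at $(1,z-z_0)$ is a nowhere vanishing holomorphic function of $z$. By (\ref{ratio}) it equals $g_{ab}(z)$ for $z\in E$.

In general, $U_a$ and $U_b$ both meet the connected set $F$. So there are indices $a=a_0,a_1,\dots,a_k=b$ such that each $U_{a_{j-1}}\cap U_{a_j}$ meets $F$. At the points of $E$ near $z_0$ we have
\[
g_{ab}=g_{a_0a_1}g_{a_1a_2}\cdots g_{a_{k-1}a_k},
\]
and every factor extends by the first case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, {\rm(ii)}$\Rightarrow${\rm(i)}]
By continuity the extended functions $g_{ab}$ satisfy the cocycle identity, so they define a holomorphic line bundle on $\C$. Every holomorphic line bundle on a noncompact Riemann surface is trivial \cite[Theorem 30.3]{F}. Thus there are holomorphic functions $g_a:D_a\to\Cx$ with $g_{ab}=g_a/g_b$. The maps
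\[
U_a\ni y\longmapsto f_a(y)\cdot g_a(\mu_{0,\C}(y))
\]
are again lifts. By (\ref{ratio}), any two of them agree on the dense subset $U_a\cap U_b\cap\mu_{0,\C}^{-1}(E)$ of $U_a\cap U_b$, and hence on all of $U_a\cap U_b$. They define an equivariant local biholomorphism $f:X_0\to X_1$ which induces the bijection $\hh$ and is bijective on each orbit. So $f$ is a biholomorphism.

Since $X_0$ is a surface, $f^*\omega_{1,\C}=\rho\,\omega_{0,\C}$ for a holomorphic function $\rho$. Contracting with $2\xi_0$ and using equivariance and (P2), we get
\[
\rho\,d\mu_{0,\C}=d(\mu_{1,\C}\circ f)=d\mu_{0,\C}.
\]
Therefore $\rho=1$ away from the fixed points, and so everywhere.
\end{proof}

\subsection{The converse}

\begin{proof}[Proof of Theorem \ref{main}, {\rm(i)}$\Rightarrow${\rm(ii)}]
The map $f$ induces a homeomorphism $\hh$ of the orbit spaces. By (P2) we have $d(\mu_{1,\C}\circ f)=d\mu_{0,\C}$, so $[\mu_{1,\C}]\circ\hh-[\mu_{0,\C}]$ is constant. If $\Psi$ is a standard chart at a fixed point $x$, then $f\circ\Psi$ is one at $f(x)$. By Proposition \ref{chart}, $\hh$ thus preserves the order of any two consecutive orbits. Since comparable orbits are joined by a finite increasing chain of consecutive ones, $\hh$ preserves the order.
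\end{proof}

\section{Applications}\label{appl}

Let $\Delta_i\subset\C$ be the projection of the set of centres $Z_i$ of $X_i$. When it is closed and discrete, the topology of the orbit space is determined by the orders, and we recover the following.

\begin{thm}[{\cite[Theorem 6.2]{H2}}]\label{discrete}
Suppose that $\Delta_0=\Delta_1$ is closed and discrete, and that $L_z\cap Z_0$ and $L_z\cap Z_1$ are isomorphic ordered sets for every $z$. Then $X_0$ and $X_1$ are equivariantly isomorphic as holomorphic symplectic manifolds.
\end{thm}

\begin{proof}
An order isomorphism between two closed discrete subsets of a line also matches the components of their complements. By Lemma \ref{orbit} we obtain an order isomorphism $\hh:X_0/\Cx\to X_1/\Cx$ over $\C$ which matches the fixed points.

Let $q$ be an orbit of $X_i$ over $z_0$. Take a standard chart at a point of $q$, of radius $\varepsilon$ so small that $\Delta_i$ misses $\{0<|z-z_0|<\varepsilon\}$. Its image consists of all orbits over this punctured disc, the orbit $q$, and the two neighbours of $q$ if $q$ is fixed. As $\varepsilon\to0$ these sets form a neighbourhood basis of $q$. They are matched by $\hh$, so $\hh$ is a homeomorphism and Theorem \ref{main} applies.
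\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
For $\beta>1$ put $\lambda^{(\beta)}_n=n^{\beta}i$ for $n\ge1$. The centres all lie on $L_0$, and their order type does not depend on $\beta$. By Theorem \ref{discrete} the surfaces $X(\lambda^{(\beta)})$ are all biholomorphic. Their hyper-K\"ahler metrics are complete and Ricci-flat. By the volume estimate of \cite{H1}, the metric of $X(\lambda^{(\beta)})$ satisfies the inequalities of Theorem \ref{growth} with $\alpha=4-2/(\beta+1)$. This exponent runs through $(3,4)$ as $\beta$ runs through $(1,\infty)$.
\end{proof}

\end{document}
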